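\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Dloc}{\D_{\mathrm{loc}}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Pbf}{\mathbf{P}}
\newcommand{\Qbf}{\mathbf{Q}}
\newcommand{\Ebf}{\mathbf{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Tightness for the local Skorokhod topology\\ from a single stopping time}
\author{Claude}
\date{Autonomous unpublished manuscript}
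\maketitle

{\small\noindent{\bf Abstract:} Gradinaru and Haugomat characterised the tightness of exploding cadlag processes in a locally compact space by a condition on triples of stopping times. We extend their topology to every Polish state space and show that one stopping time and one deterministic lag are enough. A second characterisation uses only the symmetric increments $d(X_{\tau-h},X_\tau)\wedge d(X_\tau,X_{\tau+h})$, and no left limit. A monotone bound $\varphi(h)$ on the probability that such an increment is large guarantees tightness exactly when $\int_0\varphi(h)\,h^{-1}\dd h<\infty$. The stopping time cannot be dispensed with.\par}
\smallskip
{\small\noindent{\bf MSC2020 Subject Classification:} Primary 60B10; Secondary 60G40, 60F17, 54E70\par}

\section{Introduction}

The criterion of Aldous \cite{Al78} derives the tightness of cadlag processes from the smallness in probability of $d(X_\tau,X_{\tau+h})$, where $\tau$ is a stopping time and $h$ is a deterministic lag. It is convenient because it involves no supremum along the path. It is not necessary: a single deterministic path with a jump violates it.

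Gradinaru and Haugomat \cite{GH17} built the local Skorokhod topology, a Polish topology on paths which live in a locally compact space and may explode. Their main result \cite[Theorem 2.15]{GH17} is a necessary and sufficient version of the Aldous criterion. It requires a supremum over triples of stopping times, and a term containing a left limit. For paths without explosion there is an earlier characterisation due to Kurtz (\cite{Ku75}, \cite[Theorem 3.8.6]{EK86}). It uses one stopping time, but has inside the expectation the supremum of all backward increments over a window. The recent characterisation of $M_1$ tightness by Szymanski and Wunderlich \cite{SW26} uses two stopping times and a supremum of the same kind. Criteria of Chentsov type \cite[Theorem 13.5]{Bi99} use only three deterministic times, but they are only sufficient and ask for a rate such as $h^{1+\gamma}$.

The statement one would like to have is that, given tight one-dimensional marginals, tightness is equivalent to
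\[
R_h(\tau):=d(X_{\tau-h},X_\tau)\wedge d(X_\tau,X_{\tau+h})\longrightarrow0\qquad(h\to0)
\]
in probability, uniformly in the law and in $\tau$. This turns out to be false, and we determine what is missing.
\begin{itemize}
\item The statement becomes true if $d(X_{\tau-h},X_\tau)$ is replaced by its maximum with $d(X_{\tau-},X_\tau)$. It is even enough to test a set of lags of positive measure.
\item It also becomes true, with no left limit, if $R_h(\tau)$ is replaced by $\sup_{u\le h}R_u(\tau)$, or by the smaller maximal average $\sup_{u\le h}u^{-1}\int_0^uR_v(\tau)\dd v$.
\item The unmodified condition, with a monotone rate $\varphi(h)$, is sufficient if and only if $\varphi$ satisfies the Dini condition. Thus $|\log h|^{-1-\gamma}$ is enough for every $\gamma>0$, and $|\log h|^{-1}$ is not.
\item No condition on marginals of bounded order at deterministic times characterises tightness.
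\end{itemize}
The criteria hold for exploding processes in any Polish space. To our knowledge they are new already for real processes without explosion.

Two tools are borrowed. The reduction to successive oscillation times (Lemma \ref{lmRed}) is the argument of Aldous, in the form given to it in \cite{GH17}. To build the topology we use a cone and a running extremum, as Chandra, Chevyrev, Hairer and Shen \cite[\S1.5.1]{CCHS} do for continuous paths. The new ingredients are an occupation time argument, which shows that a fast oscillation has only two values (Lemma \ref{lmTwo}), and a way of reading from the past a scale at which such an oscillation must produce large symmetric increments (Lemma \ref{lmSign}).

Section \ref{secPaths} introduces the spaces, states the tightness criterion and proves its single-lag part. Section \ref{secSym} proves the part without left limits and the optimality results. The construction of the topology is carried out in Section \ref{secTop}.

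\section{Paths spaces and tightness}\label{secPaths}
\subsection{Local spaces of cadlag paths over a Polish space}

Let $(E,d)$ be a complete separable metric space with $d\le1$. Fix $\Delta\in E$ and put $S:=E\setminus\{\Delta\}$. We write $\D(E)$ for the space of cadlag maps $\R_+\to E$, and $|H|$ for the Lebesgue measure of $H\subset\R$.

\begin{definition}
$\Dloc(S)$ is the set of right-continuous $x:\R_+\to E$ for which there is $\xi\in[0,\infty]$ such that
\begin{enumerate}
\item[a)] $x_t\in S$ for $t<\xi$, and $x_t=\Delta$ for $t\ge\xi$;
\item[b)] $x_{t-}$ exists in $S$ for $0<t<\xi$, and also for $t=\xi$ if $0<\xi<\infty$ and $\inf_{s<\xi}d(x_s,\Delta)>0$.
\end{enumerate}
The canonical process is $X$, and $\Fc:=\sigma(X_s,\,s\ge0)$. Stopping times refer to $\Fc_t:=\sigma(X_s,\,s\le t)$.
\end{definition}

For a path $x$ and $0<r<1$ set
\[
m_t(x):=\inf_{s\le t}d(x_s,\Delta),\qquad \zeta_r(x):=\inf\{t\ge0: m_t(x)\le r\},\qquad x^{[r]}_t:=x_{t\wedge\zeta_r(x)} .
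\]
Call $t\in\R_+$ \emph{admissible} for $x$ if $m_{t-}(x)>0$, with $m_{0-}:=1$. The function $m$ is non-increasing and right-continuous. Hence $\{\zeta_r\le t\}=\{m_t\le r\}$, and $\zeta_r$ is a stopping time. When finite it is admissible, so $x^{[r]}\in\D(E)$ for $x\in\Dloc(S)$.

\begin{remark}
1) If $E$ is compact, then $S$ is a locally compact space with countable base, every such space arises in this way, and $\Dloc(S)$ is the space of \cite{GH17}.

2) Let $(S,d_0)$ be any complete separable metric space, for instance a separable Banach space, and let $o\in S$. Put $d(a,\Delta):=1/(2+d_0(a,o))$ and $d(a,b):=d_0(a,b)\wedge(d(a,\Delta)+d(b,\Delta))$. Then $S\cup\{\Delta\}$ is complete, and approaching $\Delta$ means leaving every bounded set.

3) If $\Delta$ is at distance $1$ from $S$, then $x^{[r]}=x$. For laws carried by $\D(S)$, the results below then concern the usual Skorokhod topology.
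\end{remark}

\subsection{Local Skorokhod topology}

Let $\widetilde\Lambda$ be the set of increasing bijections of $\R_+$. For a cadlag path $y$ put
\[
\omega'_t(y,\delta):=\inf\ \max_{0\le i<n}\ \sup_{t_i\le u,v<t_{i+1}}d(y_u,y_v),
\]
the infimum being over subdivisions $0=t_0<\dots<t_n=t$ with $t_{i+1}-t_i>\delta$ for $i<n-1$. We use two classical facts, valid for every complete separable metric space $F$.
\begin{itemize}
\item[(F1)] $\D(F)$ has a complete separable metric which is bounded by the uniform distance, and for which $y^k\to y$ if and only if there are $\lambda^k\in\widetilde\Lambda$ with $\lambda^k\to\mathrm{id}$ and $y^k\circ\lambda^k\to y$ locally uniformly. The coordinates generate the Borel $\sigma$-algebra \cite[\S3.5 and Proposition 3.7.1]{EK86}.
\item[(F2)] A family of processes $Y$ is tight in $\D(F)$ if and only if the laws of $Y_t$ are tight for each $t$ and, for all $t,\eps>0$, $\Pbf(\omega'_t(Y,\delta)\ge\eps)\to0$ uniformly over the family as $\delta\to0$ \cite[Theorem 3.7.2 and Remark 3.7.3]{EK86}. (The convention on the last interval is immaterial, because $t$ is arbitrary.)
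\end{itemize}
The next theorem is proved in Section \ref{secTop}. For compact $E$ its topology is that of \cite[Theorems 2.6 and 2.7]{GH17}.

\begin{theorem}[Local Skorokhod topology]\label{thmTop}
There is a Polish topology on $\Dloc(S)$, with Borel $\sigma$-algebra $\Fc$, for which $x^k\to x$ if and only if there are $\lambda^k\in\widetilde\Lambda$ such that
\begin{equation}\label{eqCv}
\sup_{s\le t}d(x_s,x^k_{\lambda^k_s})\to0\quad\text{and}\quad\sup_{s\le t}|\lambda^k_s-s|\to0\quad\text{for every $t$ admissible for $x$.}
\end{equation}
A set $A$ is relatively compact if and only if $\{x^{[r]}:x\in A\}$ is relatively compact in $\D(E)$ for each $r\in(0,1)$. A family of laws is tight if and only if the corresponding laws of $X^{[r]}$ are tight in $\D(E)$ for each $r\in(0,1)$.
\end{theorem}

\subsection{The tightness criterion}

Let $\Pcal$ be a family of probability measures on $\Dloc(S)$. Given $r\in(0,1)$, write $Y:=X^{[r]}$. For $s<0$ let $Y_s$ be an extra point at distance $1$ from all of $E$; this is also the value of $Y_{0-}$. For $s\ge0$ and $h>0$ put
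\[
R_h(s):=d(Y_{s-h},Y_s)\wedge d(Y_s,Y_{s+h}),\qquad J_h(s):=d(Y_{s-},Y_s)\wedge d(Y_s,Y_{s+h}).
\]
The symbol $\sup_{\Pbf,\tau\le t}$ denotes a supremum over $\Pbf\in\Pcal$ and stopping times $\tau\le t$. The following condition holds automatically in the setting of \cite{GH17}, where $E$ is compact:
\begin{equation}\tag{M}\label{eqM}
\text{for all $r\in(0,1)$ and $t\ge0$, the laws of $X^{[r]}_t$ under $\Pbf\in\Pcal$ are tight in $E$.}
\end{equation}

\begin{theorem}[Tightness]\label{thmMain}
Every tight family satisfies \eqref{eqM}. Under \eqref{eqM} the following assertions are equivalent, each of 2--6 being required for all $r\in(0,1)$ and all $t,\eps>0$.
\begin{enumerate}
\item $\Pcal$ is tight.
\item As $\delta\to0$, $\Pbf(\widetilde R\ge\eps)\to0$ uniformly in $\Pbf\in\Pcal$ and in stopping times $\sigma_1\le\sigma_2\le\sigma_3\le(\sigma_1+\delta)\wedge t$, where
\[
\widetilde R:=\begin{cases}
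d(Y_{\sigma_1},Y_{\sigma_2})\wedge d(Y_{\sigma_2},Y_{\sigma_3})&\text{if }0<\sigma_1<\sigma_2,\\
d(Y_{\sigma_2-},Y_{\sigma_2})\wedge d(Y_{\sigma_2},Y_{\sigma_3})&\text{if }0<\sigma_1=\sigma_2,\\
d(Y_0,Y_{\sigma_2})&\text{if }\sigma_1=0.
\end{cases}
\]
\item $\displaystyle\alpha(h):=\sup_{\Pbf,\tau\le t}\Pbf\big(R_h(\tau)\vee J_h(\tau)\ge\eps\big)\to0$ as $h\to0$.
\item For each $\eta>0$ there is a Borel set $H\subset(0,\infty)$ with $|H|>0$ on which $\alpha\le\eta$.
\item $\displaystyle\sup_{\Pbf,\tau\le t}\Pbf\Big(\sup_{0<h\le\delta}R_h(\tau)\ge\eps\Big)\to0$ as $\delta\to0$.
\item $\displaystyle\sup_{\Pbf,\tau\le t}\Pbf\Big(\sup_{0<u\le\delta}\frac1u\int_0^uR_h(\tau)\dd h\ge\eps\Big)\to0$ as $\delta\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}
1) Assertion 2 is unchanged if one also asks that $\sigma_3\le\zeta_r$. For compact $E$, the equivalence $1\Leftrightarrow2$ is therefore \cite[Theorem 2.15]{GH17}, in the form of Remark 2.16 there.

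2) The Aldous condition implies 3 at once, since $R_h(\tau)\vee J_h(\tau)\le d(Y_\tau,Y_{\tau+h})$. Of the supremum $\sup_{v\le\delta}d(Y_{\tau-v},Y_\tau)$ in Kurtz's criterion, assertion 3 keeps only $v=h$ and $v=0+$.

3) The supremum in 5 is measurable: by left-continuity, $h$ may be restricted to the rationals and to the values for which $Y$ jumps at $\tau+h$.

4) In 6 it is enough to use stopping times with finitely many values. Indeed $s\mapsto\int_0^uR_h(s)\dd h$ is right-continuous, so one may approximate $\tau$ from above and apply Fatou's lemma.
\end{remark}

The proof rests on three lemmas, in which $r,\eps\in(0,1)$ and $t>0$ are fixed.

\begin{lemma}\label{lmTimes}
For each $\Pbf$ there are stopping times $0=\tau_0\le\tau_0'\le\tau_1\le\tau_1'\le\cdots\le\infty$ such that, $\Pbf$-almost surely, whenever $\tau_k<\infty$,
\begin{align*}
&d(Y_{\tau_k},Y_s)\le3\eps\ \text{ for }s\in[\tau_k,\tau_k'),&&d(Y_{\tau_k},Y_{\tau_k'})\ge2\eps\ \text{ if }\tau_k'<\infty,\\
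&d(Y_{\tau_k},Y_s)\le7\eps\ \text{ for }s\in[\tau_k,\tau_{k+1}),&&d(Y_{\tau_k},Y_{\tau_{k+1}})\ge6\eps\ \text{ if }\tau_{k+1}<\infty.
\end{align*}
\end{lemma}

\begin{proof}
Given $\tau_k$, the process $V_s:=\sup_{0\le u\le s}d(Y_{u\wedge\tau_k},Y_u)$ is adapted, non-decreasing and right-continuous. So $\sigma_v:=\inf\{s:V_s\ge v\}$ is a stopping time for $v>0$. If $\sigma_v<\infty$ and $d(Y_{\tau_k},Y_{\sigma_v})<v$, then $V\le v$ on a right neighbourhood of $\sigma_v$, and so $\lim_{w\downarrow v}\sigma_w>\sigma_v$. This has probability zero when $v$ is a continuity point of the monotone function $v\mapsto\Ebf e^{-\sigma_v}$. Choose such points $v'\in(2\eps,3\eps)$ and $v\in(6\eps,7\eps)$, and set $\tau_k':=\sigma_{v'}$, $\tau_{k+1}:=\sigma_v$.
\end{proof}

We keep these times, which depend on $\Pbf$, until the end of \S\ref{secNoLeft}, and we discard the exceptional null set.

\begin{lemma}\label{lmRed}
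Consider the events
\[
A_{k,m}(\delta):=\{\tau_{k+m}\le(\tau_k+\delta)\wedge t\},\qquad B_k(\delta):=A_{k,1}(\delta)\cap\{d(Y_{\tau_k-},Y_{\tau_k})\ge\eps\}.
\]
\begin{enumerate}
\item[i)] If, for some $m$, $\sup_{\Pbf,k}\Pbf(A_{k,m}(\delta))\to0$ as $\delta\to0$, then $\sup_\Pbf\Pbf(\tau_N\le t)\to0$ as $N\to\infty$.
\item[ii)] If $\sup_{\Pbf,k}\Pbf(A_{k,2}(\delta)\cup B_k(\delta))\to0$, then $\sup_\Pbf\Pbf(\omega'_t(Y,\delta)>30\eps)\to0$ as $\delta\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Let $n\ge2t/\delta$. If $\tau_{nm}\le t$, at most $n/2$ of the intervals $[\tau_{im},\tau_{(i+1)m}]$, $0\le i<n$, are longer than $\delta$. So at least $n/2$ of the events $A_{im,m}(\delta)$ occur. Taking expectations gives $\Pbf(\tau_{nm}\le t)\le2\sup_k\Pbf(A_{k,m}(\delta))$.

ii) Choose $N$ by i), and then $\delta$. Outside an event of uniformly small probability, $\tau_N>t$ and none of the events $A_{k,2}(\delta)$, $B_k(\delta)$ occurs; only $k<N$ has to be considered. Call $k$ short if $A_{k,1}(\delta/2)$ occurs. Two consecutive indices are never both short. If $k$ is short, then $d(Y_{\tau_k-},Y_{\tau_k})<\eps$, and in particular $k\ne0$.

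Subdivide $[0,t]$ at those $\tau_k<t$ for which $k$ is not short. All intervals but the last are longer than $\delta/2$. The interval starting at $\tau_k$ is contained in $[\tau_k,\tau_{k+1})$, or in $[\tau_k,\tau_{k+2})$ with $k+1$ short. On it $Y$ stays within $7\eps+\eps+7\eps$ of $Y_{\tau_k}$. Hence $\omega'_t(Y,\delta/2)\le30\eps$.
\end{proof}

Let $H\subset(0,\infty)$ be a Borel set with $0<|H|<\infty$. By continuity of translations in $L^1$ there is $\delta_H>0$ such that $|(H+u)\setminus H|\le|H|/16$ for $-\delta_H\le u\le\delta_H$. For $H=(0,\delta]$ we take $\delta_H=\delta/16$. For a given path, call a time $s\ge0$
\begin{itemize}
\item \emph{$H$-good} if $|\{h\in H:R_h(s)\ge\eps\}|\le|H|/8$;
\item \emph{$H$-stable} if $|\{h\in H:d(Y_s,Y_{s+h})\ge\eps\}|\le|H|/8$.
\end{itemize}
We also put $O(s):=\{u\in\R:d(Y_u,Y_s)<\eps\}$.

\begin{lemma}[Two values]\label{lmTwo}
Let $I=[s_0,s_0+\delta_H]$. Among any three $H$-good times in $I$ there are two, $s$ and $s'$, with $d(Y_s,Y_{s'})<2\eps$. The same inequality holds for any two $H$-stable times in $I$.
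\end{lemma}

\begin{proof}
If $s\in I$ is $H$-good, $O(s)$ meets $(s+H)\cup(s-H)$ in measure at least $\frac78|H|$. It therefore meets $(s_0+H)\cup(s_0-H)$ in measure at least $\frac34|H|$. The latter set has measure $2|H|$, so three such sets $O(s)$ cannot be pairwise disjoint. If $s\in I$ is $H$-stable, $O(s)$ meets $s_0+H$ in measure at least $\frac{13}{16}|H|$, so two such sets intersect. The triangle inequality concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
By Theorem \ref{thmTop} and (F2), $\Pcal$ is tight if and only if \eqref{eqM} holds and
\begin{equation}\label{eqW}
\lim_{\delta\to0}\ \sup_{\Pbf\in\Pcal}\Pbf(\omega'_t(Y,\delta)\ge\eps)=0\qquad\text{for all }r,t,\eps .
\end{equation}
The implications $3\Rightarrow4$ and $5\Rightarrow6$ are immediate.

\medskip\noindent
$1\Rightarrow2,3,5$. Let $\delta<1$, suppose that $\omega'_{t+1}(Y,2\delta)<\eps$, and take a subdivision showing this. Let $s_1\le s_2\le s_3\le s_1+2\delta$, with $s_2\ge0$ and $s_3<t+1$. Then $[s_1,s_3]$ contains at most one point of the subdivision. So either $[s_2,s_3]$ lies in some $[t_i,t_{i+1})$, or $[s_1,s_2]$ lies in some $(t_i,t_{i+1})$. It follows that $\widetilde R<\eps$, and that $R_h(s)\vee J_h(s)\le\eps$ for all $s\le t$ and $h\le\delta$. Now apply \eqref{eqW}.

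\medskip\noindent
$2\Rightarrow1$. To bound $\Pbf(A_{k,2}(\delta))$, apply 2 to $(\tau_k,\tau_{k+1},\tau_{k+2})$. To bound $\Pbf(B_k(\delta))$, apply it to $(\tau_k,\tau_k,\tau_{k+1})$ if $k\ge1$ and to $(0,\tau_1,\tau_1)$ if $k=0$. In each case truncate the times at $(\tau_k+\delta)\wedge t$. Lemma \ref{lmRed} gives \eqref{eqW}.

\medskip\noindent
$4\Rightarrow1$. Let $\eta>0$ and take $H$ as in 4, of finite measure. By Fubini's theorem and Markov's inequality, every stopping time $\tau$ satisfies
\[
\Pbf\big(\tau\le t,\ |\{h\in H:R_h(\tau)\vee J_h(\tau)\ge\eps\}|>|H|/8\big)\le8\eta .
\]
Fix $k$. Outside an event of probability at most $40\eta$, each of $\tau_k,\tau_k',\tau_{k+1},\tau_{k+1}',\tau_{k+2}$ which is at most $t$ is $H$-good, and is $H$-stable if $Y$ jumps there by at least $\eps$. We work outside that event.

Suppose that $A_{j,1}(\delta_H)$ occurs, with $j\in\{k,k+1\}$. Apply Lemma \ref{lmTwo} to $\tau_j,\tau_j',\tau_{j+1}$. Since $Y_{\tau_j}$ is at distance at least $2\eps$ from the two other values,
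\begin{equation}\label{eqJump}
d(Y_{\tau_j'},Y_{\tau_{j+1}})<2\eps,\qquad\text{and therefore}\qquad d(Y_{\tau_j},Y_{\tau_j'})>4\eps .
\end{equation}
As $d(Y_{\tau_j},Y_{\tau_j'-})\le3\eps$, the jump at $\tau_j'$ exceeds $\eps$. So $\tau_j'$ is $H$-stable.

On $B_k(\delta_H)$ both $\tau_k$ and $\tau_k'$ would be $H$-stable, contradicting Lemma \ref{lmTwo}. On $A_{k,2}(\delta_H)$ both $\tau_k'$ and $\tau_{k+1}'$ would be $H$-stable, while \eqref{eqJump} gives
\[
d(Y_{\tau_k'},Y_{\tau_{k+1}'})\ge d(Y_{\tau_{k+1}},Y_{\tau_{k+1}'})-d(Y_{\tau_k'},Y_{\tau_{k+1}})>2\eps,
\]
which is again impossible. Hence $\Pbf(A_{k,2}(\delta_H)\cup B_k(\delta_H))\le40\eta$, and Lemma \ref{lmRed} gives \eqref{eqW}.

\medskip\noindent
The remaining implication, $6\Rightarrow1$, is the subject of \S\ref{secNoLeft}.
\end{proof}

\section{Symmetric increments and optimality}\label{secSym}
\subsection{The criterion without left limits}\label{secNoLeft}

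The difficulty is that a time at which a symmetric increment is large need not be a stopping time. The idea is the following. If symmetric increments are small, a fast oscillation has two values and the path is nearly antisymmetric around it. Its past then predicts its future, and this lets us place stopping times where the hypothesis fails. The next lemma is the deterministic form of this idea. Put
\[
c:=10^{-5},\qquad\kappa:=10^{-2}.
\]

\begin{lemma}\label{lmSign}
Let $f:\R\to\{-1,1\}$ be Borel and let $\delta,\gamma>0$. Call $s\in\R$ \emph{$f$-regular} if
\[
|\{h\in(0,u]:f(s-h)=f(s+h)=-f(s)\}|\le cu\qquad\text{for all }0<u\le\delta .
\]
Suppose that $0$ and $-\gamma$ are $f$-regular and that $f(0)\ne f(-\gamma)$. Set
\begin{equation}\label{eqRho}
\rho:=\inf\Big\{u\ge\gamma/c:\ \Big|\int_{-u}^0f\Big|\le4cu\Big\}\in(0,\infty].
\end{equation}
\begin{enumerate}
\item[i)] If there are $f$-regular $s_1,s_2$ on the same side of $0$, with $f(s_1)\ne f(s_2)$ and $\gamma/c\le|s_i|\le L\le\delta/2$, then $\rho\le2L$.
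\item[ii)] If $\rho\le\delta$, the points of $[0,\kappa\rho]$ which are not $f$-regular have measure at least $\kappa\rho/8$.
\end{enumerate}
\end{lemma}

What matters is that $\rho$ depends only on $\gamma$ and on the values of $f$ on $(-\infty,0]$. We first use the lemma and then prove it.

\begin{proof}[Proof of $6\Rightarrow1$ in Theorem \ref{thmMain}]
Fix $r,\eps\in(0,1)$ and $t>0$, and put $T:=t+1$. For $\delta\le1$, call $s\ge0$ \emph{regular} if
\[
|\{h\in(0,u]:R_h(s)\ge\eps\}|\le cu\qquad\text{for all }0<u\le\delta .
\]
A regular time is $(0,\delta]$-good. By 6, applied with $c\eps$ and $T+1$,
\[
\beta(\delta):=\sup_{\Pbf,\tau}\Pbf(\tau\le T+1,\ \tau\text{ is not regular})\longrightarrow0\qquad(\delta\to0),
\]
where $\tau$ ranges over all stopping times.

\medskip\noindent
\emph{Step 1: the number of oscillations is tight.} For $j\ge1$ with $\tau_j<\infty$, let $f_j(u):=1$ if $d(Y_u,Y_{\tau_j})<3\eps$, and $f_j(u):=-1$ otherwise. Define $\rho_j$ by \eqref{eqRho}, with $f=f_j(\tau_j+\cdot)$ and $\gamma=\tau_j-\tau_{j-1}$. Put $\rho_j:=\infty$ if $\tau_j=\infty$. The integral in \eqref{eqRho} is continuous in $u$ and $\Fc_{\tau_j}$-measurable, so $\rho_j$ is $\Fc_{\tau_j}$-measurable. Hence
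\[
\sigma_{j,v}:=\tau_j+v\kappa\rho_j
\]
is a stopping time for each $v\in(0,1]$.

Let $m:=2/c+2$ and fix $k$. By Fubini's theorem and Markov's inequality, the following two properties hold outside an event of probability at most $(m+1)\beta(\delta)+8m\beta(\delta)$:
\begin{enumerate}
\item[(a)] each of $\tau_k,\dots,\tau_{k+m}$ which is at most $T$ is regular;
\item[(b)] for $k<j\le k+m$, $\ |\{v\in(0,1]:\sigma_{j,v}\le T+1,\ \sigma_{j,v}\text{ is not regular}\}|<1/8$.
\end{enumerate}
We show that (a) and (b) exclude $\tau_{k+m}\le(\tau_k+\delta/32)\wedge T$. Assume the contrary. Choose $j\in\{k+1,\dots,k+m\}$ minimising $\gamma:=\tau_j-\tau_{j-1}$, and put $I:=[\tau_k,\tau_k+\delta/16]\subset[0,T+1]$.

Let $s\in I$ be regular. By Lemma \ref{lmTwo}, $Y_s$ is at distance less than $2\eps$ from $Y_{\tau_j}$ or from $Y_{\tau_{j-1}}$. These two points are at least $6\eps$ apart, so $f_j=1$ on $O(s)$ in the first case and $f_j=-1$ on $O(s)$ in the second. This has two consequences. First, $f_j(s-h)=f_j(s+h)=-f_j(s)$ forces $R_h(s)\ge\eps$, so every regular $s\in I$ is $f_j$-regular. Second, if $f_j$ agrees at two regular times of $I$, the corresponding values of $Y$ are less than $4\eps$ apart. So $f_j$ alternates in sign along $\tau_k,\dots,\tau_{k+m}$.

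One of the pairs $(\tau_k,\tau_{k+1})$ and $(\tau_{k+m-1},\tau_{k+m})$ lies on one side of $\tau_j$, at distance at least $(m/2-1)\gamma=\gamma/c$ from it. Part i) of Lemma \ref{lmSign}, with $L=\delta/32$, gives $\rho_j\le\delta/16$. Thus $[\tau_j,\tau_j+\kappa\rho_j]\subset I$. By part ii), at least one eighth of this interval consists of points which are not $f_j$-regular, hence not regular. This contradicts (b).

We have proved that $\Pbf(\tau_{k+m}\le(\tau_k+\delta/32)\wedge T)\le(9m+1)\beta(\delta)$. Part i) of Lemma \ref{lmRed}, with $T$ in place of $t$, yields
\begin{equation}\label{eqN}
\lim_{N\to\infty}\ \sup_{\Pbf\in\Pcal}\Pbf(\tau_N\le T)=0 .
\end{equation}

\medskip\noindent
\emph{Step 2: clusters of oscillations.} Fix $N\ge1$. Suppose that $\tau_N>T$ and that every $\tau_k\le T$ is regular. There are at most $N$ gaps $\tau_{k+1}-\tau_k$ with $\tau_k\le T$. So we can find
\[
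\theta\in\{\delta(3N)^{-i}:1\le i\le N+1\}
\]
such that none of these gaps lies in $(\theta,3N\theta]$. A \emph{cluster} is a maximal block of indices $\{p,\dots,q\}$ with $\tau_{k+1}-\tau_k\le\theta$ for $p\le k<q$. Consider a cluster with $\tau_p<t$. Then $q<N$, since otherwise $\tau_N\le\tau_p+N\theta\le T$. Hence
\[
\tau_q\le\tau_p+N\theta\le T,\qquad\tau_{q+1}-\tau_q>3N\theta,\qquad\tau_p-\tau_{p-1}>3N\theta\ \text{ if }p\ge1 .
\]
Put $b:=Y_{\tau_q}$ and, if $p\ge1$, $a:=Y_{\tau_{p-1}}$. For $p\le k\le q$, regularity provides $h\in(N\theta,2N\theta]$ with $R_h(\tau_k)<\eps$. Here $\tau_k+h\in[\tau_q,\tau_{q+1})$, while $\tau_k-h$ lies in $[\tau_{p-1},\tau_p)$ if $p\ge1$ and is negative if $p=0$. So $Y_{\tau_k}$ is within $8\eps$ of $b$, or else $p\ge1$ and it is within $8\eps$ of $a$. Accordingly we say that $k$ has type $b$ or type $a$. On $[\tau_k,\tau_{k+1})$ the path stays within $15\eps$ of the corresponding point. We give $p-1$ the type $a$.

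\medskip\noindent
\emph{Step 3: one cut in each cluster.} We claim that there is $i\in\{p,\dots,q\}$, with $i=0$ if $p=0$, such that $Y$ stays within $47\eps$ of $b$ on $[\tau_i,\tau_{q+1})$ and, if $p\ge1$, within $47\eps$ of $a$ on $[\tau_{p-1},\tau_i)$.

If $p=0$ or $d(a,b)\le32\eps$, take $i=p$. Otherwise, values of $Y$ on intervals of different types are more than $2\eps$ apart. Let $i$ be the first index of type $b$; it exists because $q$ has type $b$. It is enough to show that no later index of the cluster has type $a$. Suppose that $j$ is the first one which does, and put $\ell:=\tau_j-\tau_i\le N\theta$. For $u\in(\tau_j,\tau_j+\ell]$ we have
\[
2\tau_i-u\in[\tau_{p-1},\tau_i),\qquad 2\tau_j-u\in[\tau_i,\tau_j),
\]
so $d(Y_{2\tau_i-u},Y_{\tau_i})$ and $d(Y_{2\tau_j-u},Y_{\tau_j})$ both exceed $2\eps$. Moreover $Y_u$ is at distance at least $\eps$ from $Y_{\tau_i}$ or from $Y_{\tau_j}$. Thus $R_{u-\tau_i}(\tau_i)\ge\eps$ or $R_{u-\tau_j}(\tau_j)\ge\eps$, for every such $u$. Since $2\ell\le\delta$, the regularity of $\tau_i$ and $\tau_j$ gives $\ell\le2c\ell+c\ell$, which is absurd. The claim follows.

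The cuts $\tau_i$ of successive clusters are more than $\theta$ apart, and the point $b$ of a cluster is the point $a$ of the next. Subdividing $[0,t]$ at the cuts smaller than $t$ gives $\omega'_t(Y,\theta)\le94\eps$. Therefore
\[
\Pbf\big(\omega'_t(Y,\delta(3N)^{-N-1})>94\eps\big)\le\Pbf(\tau_N\le T)+N\beta(\delta).
\]
Choosing $N$ by \eqref{eqN}, and then $\delta$, we obtain \eqref{eqW}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lmSign}]
We start from the identity
\begin{equation}\label{eqId}
f(s)\big(f(s-h)+f(s+h)\big)=2\cdot\1_{\{f(s-h)=f(s+h)\}}-4\cdot\1_{\{f(s-h)=f(s+h)=-f(s)\}} .
\end{equation}
This quantity equals $-2$ on the second event and is non-negative elsewhere. So, for $f$-regular $s$ and $0<u\le\delta$,
\begin{equation}\label{eqMean}
f(s)\int_{s-u}^{s+u}f\ge-2cu .
\end{equation}
Apply this at $0$ and at $-\gamma$. The two integrals differ by at most $2\gamma$, whence
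\begin{equation}\label{eqOdd}
\Big|\int_{-u}^uf\Big|\le2cu+2\gamma\qquad\text{for }0<u\le\delta .
\end{equation}

i) Let $\bar f(v):=v^{-1}\int_0^vf$ for $v\ne0$. By \eqref{eqMean} with $u=|s_i|$, we have $f(s_i)\bar f(2s_i)\ge-c$. So one of $\bar f(2s_1),\bar f(2s_2)$ is at least $-c$ and the other is at most $c$. By continuity, $|\bar f(v)|\le c$ for some $v$ between $2s_1$ and $2s_2$. Then $2\gamma/c\le|v|\le2L$. If $v<0$ we get $\rho\le|v|$ directly. If $v>0$, \eqref{eqOdd} gives $|\int_{-v}^0f|\le3cv+2\gamma\le4cv$, and $\rho\le v$.

ii) The infimum \eqref{eqRho} is attained, and $\gamma\le c\rho$. Put $\ell:=\kappa\rho$ and
\[
G(s):=\frac1\rho\int_0^\rho\Big(\int_{s-u}^{s+u}f\Big)\dd u=\int_0^\rho\Big(1-\frac h\rho\Big)\big(f(s-h)+f(s+h)\big)\dd h .
\]
The derivative $G'(s)=\rho^{-1}\big(\int_s^{s+\rho}f-\int_{s-\rho}^sf\big)$ is Lipschitz with constant $4/\rho$. By \eqref{eqOdd} and \eqref{eqRho},
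\[
|G(0)|\le c\rho+2\gamma\le3c\rho,\qquad|G'(0)|=\frac1\rho\Big|\int_{-\rho}^\rho f-2\int_{-\rho}^0f\Big|\le12c .
\]
Hence $|G|\le(3c+12c\kappa+2\kappa^2)\rho\le(4c+2\kappa^2)\rho$ on $[0,\ell]$.

Let $\mu(s):=|\{h\in(0,\ell/2]:f(s-h)=f(s+h)\}|$. If $s\in[0,\ell]$ is $f$-regular, \eqref{eqId} gives $f(s)G(s)\ge\mu(s)-4c\rho$. Consequently
\[
\mu(s)\le(8c+2\kappa^2)\rho\le\ell/16 .
\]
On the other hand $f$ takes two values, so the pairs $u<v$ in $[0,\ell]$ with $f(u)=f(v)$ have area at least $\ell^2/4$. The change of variables $(u,v)=(s-h,s+h)$ has Jacobian $2$, and so $\int_0^\ell\mu\ge\ell^2/8$. Let $w$ be the measure of the set of points of $[0,\ell]$ which are not $f$-regular. Since $\mu\le\ell/2$, we obtain $\ell^2/8\le\ell^2/16+w\ell/2$, that is, $w\ge\ell/8$.
\end{proof}

\subsection{Sharpness of the criteria}

We return to the unmodified condition of the introduction, with neither a left limit nor a supremum inside the probability. For a non-decreasing $\varphi:(0,1]\to\R_+$, consider the hypothesis
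\begin{equation}\label{eqRate}
\sup_{\Pbf,\tau\le t}\Pbf(R_h(\tau)\ge\eps)=O(\varphi(h))\quad\text{as }h\to0,\qquad\text{for all }r,t,\eps,
\end{equation}
where the implied constant may depend on $r,t,\eps$.

\begin{theorem}[The Dini threshold]\label{thmDini}
Suppose that $S$ has at least two points. Conditions \eqref{eqM} and \eqref{eqRate} imply tightness, for every family $\Pcal$, if and only if
\[
\int_0^1\frac{\varphi(h)}h\dd h<\infty .
\]
\end{theorem}

\begin{proof}
Suppose that the integral converges. For $u\le\delta$, since $R_h\le1$,
\[
\frac1u\int_0^uR_h(\tau)\dd h\le\eps+\int_0^\delta\1_{\{R_h(\tau)\ge\eps\}}\frac{\mathrm{d}h}h .
\]
The expectation of the last integral is $O\big(\int_0^\delta\varphi(h)h^{-1}\dd h\big)$, uniformly in $\Pbf$ and $\tau\le t$. Markov's inequality gives assertion 6 of Theorem \ref{thmMain}.

Suppose that the integral diverges. For each $n$ there is $\ell_n\in(0,1/n)$ such that $\varphi(\ell/2)\ell^{-1}\dd\ell$ is a probability measure on $(\ell_n,1/n)$. Draw $\ell$ from it. Fix $a\ne b$ in $S$ and let $\Pbf_n$ be the law of the path equal to
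\[
a\text{ on }[0,1),\qquad b\text{ on }[1,1+\ell),\qquad a\text{ on }[1+\ell,1+2\ell),\qquad b\text{ on }[1+2\ell,\infty).
\]
Condition \eqref{eqM} is clear. Let $h\le1/2$. If $\zeta_r<\infty$, the path is stopped at time $0$ or $1$, and $R_h\equiv0$. Otherwise $Y=X$, and $R_h(s)>0$ requires $s-h,s,s+h$ to lie in three consecutive intervals of the list above. The middle one has length $\ell$, so $2h>\ell$. Two of the three points lie in $[1,1+2\ell)$, so $h<2\ell$. Hence, for every random time $\tau$,
\[
\Pbf_n(R_h(\tau)>0)\le\int_{h/2}^{2h}\varphi(\ell/2)\frac{\mathrm{d}\ell}\ell\le\varphi(h)\log4,
\]
and \eqref{eqRate} holds. But for small $r$ we have $Y=X$, and $\omega'_4(X,\delta)=d(a,b)$ $\Pbf_n$-almost surely when $n\ge1/\delta$. So \eqref{eqW} fails.
\end{proof}

Taking $\varphi(h)=1/\log(e/h)$ shows that $J_h$ cannot be removed from assertion 3, and that the suprema over $h$ and $u$ in 5 and 6 cannot be moved outside the probability. The next result shows that the set $H$ in 4 cannot be replaced by a sequence tending to $0$, and that the stopping time is needed.

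\begin{proposition}
Let $S=[0,1]$, with $\Delta$ at distance $1$ from $S$.
\begin{enumerate}
\item[i)] There is a family which is not tight although $\alpha(1/k!)=0$ for all $k>1/\eps$.
\item[ii)] There are a tight sequence $(\Pbf_n)$ and a non-tight sequence $(\Qbf_n)$ such that $\Pbf_n$ and $\Qbf_n$ have the same $n$-dimensional marginals.
\end{enumerate}
\end{proposition}

\begin{proof}
i) Take the Dirac masses at the paths $x^n_s:=\operatorname{dist}(n!\,s,\mathbb Z)$. An increment of $x^n$ over the lag $1/k!$ vanishes if $n\ge k$, and is at most $1/k$ if $n<k$. However, $\omega'_1(x^n,\delta)=1/2$ when $n!\ge1/\delta$.

ii) We use the classical device of matching moments. For an integer $L\ge2$, let $Z:=\{0,1,L,2L,\dots,nL\}$ and $w_z:=\prod_{z'\in Z\setminus\{z\}}(z-z')^{-1}$. By Lagrange interpolation, $\sum_zw_zp(z)=0$ for every polynomial $p$ of degree at most $n$. As $L\to\infty$, the weights $w_0$ and $w_1$ have opposite signs and absolute values equivalent to $1/(n!L^n)$, while the other weights are $O(L^{-n-1})$. Take $L$ large and normalise the positive and negative parts of $w$. This gives two laws $\mu,\nu$ on $Z$ with the same first $n$ moments and with $\mu(\{0\}),\nu(\{1\})\ge1-1/n$.

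Cut $[1,2)$ into $nL$ equal half-open cells. Draw a number $K$, choose $K$ cells uniformly at random, and take as path the indicator function of their union. Call its law $\Pbf_n$ if $K$ has law $\mu$, and $\Qbf_n$ if $K$ has law $\nu$. The probability that $i\le n$ given cells are all chosen is $\Ebf\binom Ki\big/\binom{nL}i$, which is the same in both cases. By inclusion and exclusion the $n$-dimensional marginals agree. The sequence $(\Pbf_n)$ converges to the Dirac mass at the zero path, so it is tight. Under $\Qbf_n$, with probability at least $1-1/n$, the path is the indicator of a single interval of length $1/(nL)$. So \eqref{eqW} fails for $(\Qbf_n)$.
\end{proof}

\section{Proof of the results on the local Skorokhod topology}\label{secTop}

Let $C$ be the cone obtained from $E\times[0,1]$ by collapsing $E\times\{0\}$ to a point, the apex. As in \cite[\S1.5.1]{CCHS}, it is given the metric
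\[
\hat d\big((a,u),(b,v)\big):=|u-v|+(u\wedge v)\,d(a,b)\le u\vee v .
\]
The space $C$ is separable. It is also complete: along a Cauchy sequence the heights converge, and if their limit is positive the first coordinates form a Cauchy sequence. For $x\in\Dloc(S)\cup\D(E)$ put
\[
\Theta(x)_t:=(x_t,m_t(x))\in C .
\]
This path is right-continuous. At an admissible $t>0$ it has a left limit because $x$ has one, and at any other $t>0$ its left limit is the apex. So $\Theta(x)\in\D(C)$. Moreover, for $\lambda\in\widetilde\Lambda$,
\begin{equation}\label{eqLip}
\Theta(x\circ\lambda)=\Theta(x)\circ\lambda,\qquad\sup_{s\le t}\hat d(\Theta(x)_s,\Theta(y)_s)\le2\sup_{s\le t}d(x_s,y_s).
\end{equation}
By (F1), $\Theta$ is therefore continuous on $\D(E)$.

\begin{lemma}\label{lmEmb}
The map $\Theta:\Dloc(S)\to\D(C)$ is injective and has closed range. One has $\Theta(x^k)\to\Theta(x)$ if and only if \eqref{eqCv} holds for some $\lambda^k\in\widetilde\Lambda$. These may be chosen to converge locally uniformly to the identity on $\R_+$.
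\end{lemma}

\begin{proof}
Let $\pi:C\to E$ be the first coordinate, with value $\Delta$ at the apex. It is continuous away from the apex, and $x_t=\pi(\Theta(x)_t)$ for $x\in\Dloc(S)$. This proves injectivity.

Suppose that $\Theta(x^k)\to z$ in $\D(C)$. After changing time in $x^k$, we may assume that the convergence is locally uniform. Let $x:=\pi\circ z$, and let $u_t$ be the height of $z_t$. Then $u$ is non-increasing and right-continuous. Put $\xi:=\inf\{t:u_t=0\}$. For $t<\xi$ the heights are bounded below on $[0,t]$, so $x^k\to x$ uniformly there, and $m_t(x)=u_t>0$. For $t\ge\xi$ we have $x_t=\Delta$. The path $x$ is right-continuous, and it has a left limit in $S$ at each $t>0$ with $u_{t-}>0$. Hence $x\in\Dloc(S)$ and $z=\Theta(x)$. The range is closed.

Suppose that $\Theta(x^k)\to\Theta(x)$. Take $\lambda^k$ from (F1) and put $y^k:=x^k\circ\lambda^k$. Let $t$ be admissible for $x$. For large $k$ we have $m_{t-}(y^k)\ge m_{t-}(x)/2$, so $y^k\to x$ uniformly on $[0,t)$. If $m_t(x)>0$, the same argument applies at $t$. If $m_t(x)=0$, then $m_{t-}(y^k)\wedge d(y^k_t,\Delta)=m_t(y^k)\to0$, which forces $y^k_t\to\Delta=x_t$. This proves \eqref{eqCv}.

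Conversely, assume \eqref{eqCv}. By a diagonal argument there are admissible times $t_k$ such that $\sup_{s\le t_k}|\lambda^k_s-s|\to0$ and each admissible $t$ satisfies $t\le t_k$ for large $k$. Redefine $\lambda^k$ to have slope $1$ after $t_k$. Then \eqref{eqCv} still holds and $\lambda^k\to\mathrm{id}$ uniformly. Put $y^k:=x^k\circ\lambda^k$, and let $T>0$, $r\in(0,1)$. The time $t:=\zeta_r(x)\wedge T$ is admissible, so $\Theta(y^k)\to\Theta(x)$ uniformly on $[0,t]$ by \eqref{eqLip}. If $t<T$, the distance between these paths on $[t,T]$ is at most $m_t(x)\vee m_t(y^k)$, whose limit is at most $r$. Since $r$ and $T$ are arbitrary, $\Theta(x^k)\to\Theta(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmTop}]
Give $\Dloc(S)$ the topology induced by $\Theta$. By Lemma \ref{lmEmb} and (F1), it is Polish and its convergent sequences are described by \eqref{eqCv}. Its Borel $\sigma$-algebra is generated by the maps $\Theta(X)_t$. These are $\Fc$-measurable and $X_t=\pi(\Theta(X)_t)$, so this $\sigma$-algebra is $\Fc$.

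Suppose that $A^{[r]}:=\{x^{[r]}:x\in A\}$ is relatively compact in $\D(E)$ for arbitrarily small $r$. Then $\Theta(A^{[r]})$ is relatively compact in $\D(C)$. The paths $\Theta(x)$ and $\Theta(x^{[r]})$ agree up to $\zeta_r(x)$ and have heights at most $r$ afterwards, so their uniform distance is at most $r$. By (F1), $\Theta(A)$ is totally bounded. Since the range of $\Theta$ is closed, $A$ is relatively compact.

For the converse it is enough to show that, if $x^k\to x$, then $(x^k)^{[r]}$ has a convergent subsequence. Take $\lambda^k\to\mathrm{id}$ as in Lemma \ref{lmEmb}, and put $y^k:=x^k\circ\lambda^k$, $s_k:=\zeta_r(y^k)$ and $z:=x^{[r/2]}$. For every $T$, $y^k\to x$ uniformly on $[0,\zeta_{r/2}(x)\wedge T]$. Hence $s_k\le\zeta_{r/2}(x)$ for large $k$, and
\[
d\big((y^k)^{[r]}_s,\,z_{s\wedge s_k}\big)\to0\quad\text{locally uniformly in }s .
\]
Pass to a subsequence along which $s_k$ is monotone. As $z$ is cadlag, $z_{\cdot\wedge s_k}$ converges locally uniformly. So does $(y^k)^{[r]}=(x^k)^{[r]}\circ\lambda^k$, and $(x^k)^{[r]}$ converges in $\D(E)$.

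It follows that the tightness of $\Pcal$ implies that of the laws of $X^{[r]}$. Conversely, suppose that the latter are tight for each $r$, and let $\eta>0$. For $n\ge2$ choose a compact set $K_n\subset\D(E)$ with $\Pbf(X^{[1/n]}\notin K_n)\le2^{-n}\eta$ for all $\Pbf\in\Pcal$. The set $\{x:x^{[1/n]}\in K_n\text{ for all }n\ge2\}$ is relatively compact, and has probability at least $1-\eta$ under every $\Pbf\in\Pcal$.
\end{proof}

\end{document}
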